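\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\absol}[1]{\left| #1 \right|}
\newcommand{\rbra}[1]{\left( #1 \right)}
\newcommand{\cbra}[1]{\left\{ #1 \right\}}
\newcommand{\sbra}[1]{\left[ #1 \right]}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A short proof of the Cameron--Martin formula
for the $\sigma$-finite measure unifying Brownian penalisations}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
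A short proof is given of Yano's theorem
({\em J. Funct. Anal.}, {\bf 258}, 3492--3516, 2010)
that the $\sigma$-finite measure of Najnudel, Roynette and Yor
is quasi-invariant under translations with derivative in $L^1 \cap L^2$.
The theorem is deduced from the classical Cameron--Martin formula
by bounded convergence on a set of finite measure,
with no estimate of the exponential density.
The same argument yields the extension conjectured by Yano.
\end{abstract}

\section{Introduction}

Write $(X_t)$ for the coordinate process on $\Omega = C([0,\infty);\bR)$,
and put $\cF_t = \sigma(X_s : s \le t)$ and $\cF_\infty = \sigma(X_s : s \ge 0)$.
In their study of Brownian penalisations,
Najnudel, Roynette and Yor (\cite{NRY1} and \cite{NRY2})
constructed the $\sigma$-finite measure
\begin{align}
\sW = \int_0^\infty \frac{\d u}{\sqrt{2\pi u}} \, \Pi^{(u)} \bullet R .
\label{eq: def}
\end{align}
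Under $\Pi^{(u)} \bullet R$, the path runs as a Brownian bridge from $0$ to $0$
up to time $u$, and continues as an independent 3-dimensional Bessel process
started at $0$ and multiplied by an independent fair sign.

Our aim is to give a short proof of the following theorem of Yano.

\begin{Thm}[{\cite[Thm.1.1]{Y2}}] \label{thm: main}
Let $f \in L^2(\d s) \cap L^1(\d s)$ and put $h_t = \int_0^t f(s) \d s$.
Every $\cF_\infty$-measurable functional $F \ge 0$ then satisfies
\begin{align}
\sW[F(X+h)] = \sW[F(X) \cE(f;X)] ,
\label{eq: main}
\end{align}
with the density
\begin{align}
\cE(f;X) = \exp \rbra{ \int_0^\infty f(s) \d X_s
- \frac12 \int_0^\infty f(s)^2 \d s } .
\label{eq: cE}
\end{align}
\end{Thm}

The Wiener integral in \eqref{eq: cE} was defined in \cite{Y1}
for a larger class of integrands,
and it was conjectured in \cite[Section 1]{Y2} that
\eqref{eq: main} holds throughout that class.
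One additional Borel--Cantelli argument confirms this.

\begin{Thm} \label{thm: ext}
Theorem \ref{thm: main} remains true for all
$f \in L^2(\d s) \cap L^1(\frac{\d s}{1+\sqrt{s}})$.
\end{Thm}

Both theorems are proved in Section \ref{sec: proof}.
We first comment on the method and on its sources.

\medskip
$\mathbf{1^\circ).}$ {\bf Sketch of the proof.}
Let $W$ be the Wiener measure, let $g$ be the last zero of $X$,
and let $\cE_n$ be the functional \eqref{eq: cE} with both integrals stopped at time $n$.
For $\cF_n$-measurable $Z \ge 0$ one has $\sW[Z ; g<n] = W[Z |X_n|]$,
so the classical Cameron--Martin formula can be rewritten as
\begin{align*}
\sW \sbra{ Z(X+h) \absol{1+\frac{h_n}{X_n}} ; g<n } = \sW[Z \cE_n ; g<n] .
\end{align*}
As $h_n/X_n \to 0$, this formally tends to \eqref{eq: main}.
The obstacles are that $\sW(g<n) \to \infty$
and that $h_n/X_n$ and $\cE_n$ are unbounded.
All three are removed by including in $Z$ the factor
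\begin{align}
\frac{1}{1+\cE_n} \, 1_{\{ |X_s| > 2|h_s| \text{ for all } s \in [t,n] \}} ,
\label{eq: weight}
\end{align}
with $t$ fixed. For bounded test functionals, both integrands are then
bounded uniformly in $n$ and vanish off $\{g<t\}$, a set of finite measure.
We let $n \to \infty$, cancel $1+\cE$, and let $t \to \infty$.

\medskip
$\mathbf{2^\circ).}$ {\bf Comparison with the original proof.}
The only earlier proof known to us is that of \cite{Y2}.
It treats the stopped translation $h_{\cdot \wedge T}$
by means of a Markov property of $\sW$,
and then lets $T \to \infty$ by a separate argument on each side of the formula.
Its main task is to show that $\cE_T$ converges, along a subsequence,
in a weighted $L^1$-space.
For this it uses the Feynman--Kac penalisation theorem,
the stochastic differential equation of the penalised process,
and the convex inequality of Funaki--Hariya--Yor \cite{FHY},
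which rests on the Brascamp--Lieb inequality.

None of these tools is used here, because we only need
$\cE_n$ to converge almost everywhere.
We start from \eqref{eq: def} and from the textbook facts
listed in Subsection \ref{sec: facts};
every property of $\sW$ that we need is proved below.

\medskip
$\mathbf{3^\circ).}$ {\bf Borrowed ideas.}
The identity $\sW[Z ; g<n] = W[Z |X_n|]$ is due to
Najnudel--Roynette--Yor \cite[Thm.1.1.6]{NRY2},
and Najnudel--Nikeghbali \cite{NN} use it to characterize
a general class of $\sigma$-finite measures.
We claim no novelty for it or for its derivation.
The scheme of inserting a weight, passing to the limit and removing the weight
occurs, with Feynman--Kac weights, in \cite{Y2} and in \cite[Lem.1.1.4]{NRY2};
the latter also exploits a ratio which tends to $1$ by transience.
Dividing by one plus the density is familiar
from von Neumann's proof of the Radon--Nikodym theorem.
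Our contribution is the observation that the weight \eqref{eq: weight}
makes all estimates of the density unnecessary.

\medskip
Section \ref{sec: prel} relates $\sW$ to $W$ on a finite time interval,
Section \ref{sec: Wint} constructs the Wiener integral,
and Section \ref{sec: proof} carries out the argument sketched above.

\section{The measure $\sW$ and Brownian motion} \label{sec: prel}

\subsection{Notations and classical facts} \label{sec: facts}

We write $\mu[Z;A]$ for $\int_A Z \, \d\mu$.
The $\sigma$-fields $\cF_t$ are not completed,
and the letters $m$ and $n$ stand for positive integers.
The following facts can be found in \cite[Chaps.~VI, VIII and XII]{RY}.

\medskip \noindent
$\mathbf{1^\circ).}$ {\bf Cameron--Martin formula} (\cite{CM}).
If $f \in L^2(\d s)$, $h_t = \int_0^t f(s) \d s$
and $Z \ge 0$ is $\cF_n$-measurable, then
\begin{align}
W[Z(X+h)] = W \sbra{ Z(X) \exp \rbra{ \int_0^n f(s) \d X_s
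- \frac12 \int_0^n f(s)^2 \d s } } .
\label{eq: CM}
\end{align}

\noindent
$\mathbf{2^\circ).}$ {\bf 3-dimensional Bessel process.}
Let $Y$ be this process, started at $0$, under a probability $P$.
Almost surely, $Y_t>0$ for all $t>0$ and $Y_t \to \infty$. Moreover,
\begin{align}
Y_t = \beta_t + \int_0^t \frac{\d s}{Y_s}
\qquad \text{and} \qquad
P \sbra{ \frac{1}{Y_t} } = \sqrt{\frac{2}{\pi t}} ,
\label{eq: Bes}
\end{align}
where $\beta$ is a Brownian motion.
The measure $R$ is the law of $\eps Y$, where $\eps$ is an independent fair sign.

\medskip \noindent
$\mathbf{3^\circ).}$ {\bf Bridge and meander.}
Let $\Pi^{(u)}$ be the law of the Brownian bridge of length $u$,
and $M^{(r)}$ that of the Brownian meander of length $r$
multiplied by an independent fair sign.
The symbol $\bullet$ denotes concatenation of independent paths.
L\'evy's decomposition of Brownian motion at its last zero before time $t$ reads
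\begin{align}
W = \int_0^t \frac{\d u}{\pi \sqrt{u(t-u)}} \, \Pi^{(u)} \bullet M^{(t-u)}
\quad \text{on $\cF_t$} ,
\label{eq: Levy}
\end{align}
and Imhof's relation \cite{Imhof} reads
\begin{align}
|X_r| \, M^{(r)}(\d X) = \sqrt{\frac{\pi r}{2}} \, R(\d X)
\quad \text{on $\cF_r$} .
\label{eq: Imhof}
\end{align}

\subsection{The last exit time}

Put $g = \sup \{ s \ge 0 : X_s = 0 \}$, with $\sup \emptyset = 0$.
The symbol $g$ always refers to $X$, never to $X+h$.
For $t>0$, we have $g<t$ exactly when $X$ has no zero in $[t,\infty)$.
Since $g=u$ almost surely under $\Pi^{(u)} \bullet R$,
definition \eqref{eq: def} gives
\begin{align}
\sW(g<t) = \sqrt{2t/\pi} < \infty .
\label{eq: finite}
\end{align}
It also shows that $g<\infty$ and $|X_t| \to \infty$, $\sW$-a.e.

\begin{Lem}[{\cite[(1.1.41)]{NRY2}}] \label{lem: key}
For $t>0$ and $\cF_t$-measurable $Z \ge 0$,
\begin{align}
\sW[Z ; g<t] = W[Z |X_t|] .
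\label{eq: key}
\end{align}
In particular, every $W$-null set in $\cF_t$ is $\sW$-null.
\end{Lem}

\begin{proof}
By \eqref{eq: Levy} and \eqref{eq: Imhof},
\begin{align*}
W[Z |X_t|]
= \int_0^t \frac{\sqrt{\pi (t-u)/2}}{\pi \sqrt{u(t-u)}}
\, (\Pi^{(u)} \bullet R)[Z] \, \d u
= \int_0^t \frac{\d u}{\sqrt{2\pi u}} \, (\Pi^{(u)} \bullet R)[Z] ,
\end{align*}
which is $\sW[Z ; g<t]$.
If $N \in \cF_t$ is $W$-null, it follows that $\sW(N \cap \{g<n\}) = 0$
for all $n>t$, and so $\sW(N)=0$.
\end{proof}

\section{Wiener integrals} \label{sec: Wint}

From now on, $f \in L^2(\d s) \cap L^1(\frac{\d s}{1+\sqrt{s}})$
and $h_t = \int_0^t f(s) \d s$; this covers both theorems.
We construct a version of the Wiener integral
which can be evaluated at $X+h$ as well as at $X$.
As in \cite{Y1}, the Bessel part of the path is handled by \eqref{eq: Bes}.

Choose step functions $f_k$ with $\| f_k - f \|_{L^2} \le 2^{-k}$.
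Each $\int_0^n f_k(s) \d X_s$ is a finite linear combination of increments of $X$,
and so is defined for every path. Set
\begin{align*}
I_n(X) = \lim_{k \to \infty} \int_0^n f_k(s) \d X_s ,
\qquad
\int_0^\infty f(s) \d X_s = \lim_{n \to \infty} I_n(X) .
\end{align*}
Let $D_n \in \cF_n$ be the set on which the first limit exists in $\bR$,
and let $D \subset \bigcap_n D_n$ be the set on which the second does.
Define
\begin{align*}
\cE_n = \exp \rbra{ I_n - \frac12 \int_0^n f(s)^2 \d s } \quad \text{on $D_n$} ,
\end{align*}
define $\cE = \cE(f;\cdot)$ on $D$ by \eqref{eq: cE},
and let both functionals be $0$ elsewhere.
By the It\^o isometry and the Borel--Cantelli lemma,
$W(D_n)=1$ and $I_n$ is the usual Wiener integral under $W$.
Thus $\cE_n$ is a version of the density in \eqref{eq: CM}.

\begin{Lem} \label{lem: Wint}
For $\sW$-a.e.\ $X$, both $X$ and $X+h$ lie in $D$. Hence
\begin{align*}
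\cE_n(X) \to \cE(X)
\quad \text{and} \quad
\cE_n(X+h) \to \cE(X+h)
\qquad \text{$\sW$-a.e.}
\end{align*}
\end{Lem}

\begin{proof}
Replacing $X$ by $X+h$ adds the constant $\int_0^n f_k f \, \d s$
to $\int_0^n f_k \, \d X$, and therefore adds $\int_0^n f^2 \d s$ to $I_n$.
So $X \in D$ implies $X+h \in D$, and we need only show that $\sW(D^c)=0$.

By Lemma \ref{lem: key}, every $D_n^c$ is $\sW$-null.
Hence, for a.e.\ $u$, all the $I_n$ are defined $(\Pi^{(u)} \bullet R)$-a.s.
Fix such a $u$, write $X_{u+s} = \eps Y_s$, and fix $m>u$.
For $n>m$ we have, almost surely,
\begin{align*}
\eps (I_n - I_m)
= \int_{m-u}^{n-u} f(u+s) \d \beta_s + \int_m^n \frac{f(s)}{Y_{s-u}} \d s .
\end{align*}
Indeed, \eqref{eq: Bes} gives the corresponding identity for $f_k$,
and we may let $k \to \infty$ by the It\^o isometry
and because the path $1/Y$ is bounded on $[m-u,n-u]$.
As $n \to \infty$, the first term on the right converges a.s.,
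being a martingale bounded in $L^2$. So does the second, because
\begin{align*}
P \sbra{ \int_m^\infty \frac{|f(s)|}{Y_{s-u}} \d s }
= \sqrt{\frac{2}{\pi}} \int_m^\infty \frac{|f(s)|}{\sqrt{s-u}} \d s < \infty .
\end{align*}
Thus $(\Pi^{(u)} \bullet R)(D^c) = 0$ for a.e.\ $u$, as required.
\end{proof}

\begin{Rem}
Our integral is the one that appears in \cite{Y2}.
There it is defined as the limit, in measure on sets of finite $\sW$-measure,
of the integrals of any step functions tending to $f$
in both $L^2(\d s)$ and $L^1(\frac{\d s}{1+\sqrt{s}})$.
Using \eqref{eq: finite}, choose $k(n) \ge n$ with
$\sW( |\int_0^n f_{k(n)} \d X - I_n| > 1/n , \ g<n ) \le 2^{-n}$.
The step functions $f_{k(n)} 1_{[0,n)}$ tend to $f$ in both norms,
and their integrals tend to $\lim_n I_n$ a.e.\ by the Borel--Cantelli lemma.
\end{Rem}

\section{Cameron--Martin formula} \label{sec: proof}

\subsection{The main step}

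\begin{Prop} \label{prop: main}
Formula \eqref{eq: main} holds for every $\cF_\infty$-measurable $F \ge 0$,
provided that
\begin{align}
\lim_{s \to \infty} \frac{h_s}{X_s} = 0 \qquad \text{$\sW$-a.e.}
\label{eq: escape}
\end{align}
\end{Prop}

\begin{proof}
{\em Step 1: Finite horizon.}
Let $Z \ge 0$ be $\cF_n$-measurable.
The set $\{X_n=0\}$ is null for both $W$ and $\sW$.
Using \eqref{eq: key}, then \eqref{eq: CM}, and then \eqref{eq: key} again, we get
\begin{align}
\begin{split}
\sW \sbra{ Z(X+h) \absol{1+\frac{h_n}{X_n}} ; g<n }
&= W \sbra{ Z(X+h) \, |X_n+h_n| } \\
&= W \sbra{ Z \cE_n |X_n| }
= \sW \sbra{ Z \cE_n ; g<n } .
\end{split}
\label{eq: step1}
\end{align}

{\em Step 2: Bounded convergence.}
Fix $t>0$. For $n>t$, put
\begin{align*}
A_{t,n} = \cbra{ X : |X_s| > 2|h_s| \text{ for all } s \in [t,n] } \in \cF_n .
\end{align*}
These sets decrease, as $n \to \infty$, to a set $A_t$.
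If $X \in A_{t,n}$, then $X$ has no zero in $[t,n]$.
If $X+h \in A_{t,n}$, then $|X_s| > |h_s|$ on $[t,n]$;
so again $X$ has no zero in $[t,n]$, and moreover $|1+h_n/X_n| \le 2$.
In either case, $g<n$ is equivalent to $g<t$.

Let $G = 1_B$ with $B \in \cF_r$ for some $r<\infty$.
For $n > \max(r,t)$, the choice $Z = G 1_{A_{t,n}}/(1+\cE_n)$
therefore turns \eqref{eq: step1} into
\begin{align*}
\sW \sbra{ \rbra{ \frac{G 1_{A_{t,n}}}{1+\cE_n} }(X+h)
\absol{1+\frac{h_n}{X_n}} ; g<t }
= \sW \sbra{ \frac{G 1_{A_{t,n}} \cE_n}{1+\cE_n} ; g<t } .
\end{align*}
Both integrands take values in $[0,2]$, and $\sW(g<t)<\infty$.
By Lemma \ref{lem: Wint}, \eqref{eq: escape} and bounded convergence,
\begin{align}
\sW \sbra{ \rbra{ \frac{G 1_{A_t}}{1+\cE} }(X+h) ; g<t }
= \sW \sbra{ \frac{G 1_{A_t} \cE}{1+\cE} ; g<t } .
\label{eq: step2}
\end{align}

{\em Step 3: Removal of the weight.}
As functions of $B$, the two sides of \eqref{eq: step2} are finite measures.
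They agree on the algebra $\bigcup_r \cF_r$, hence on $\cF_\infty$,
so \eqref{eq: step2} holds for every $\cF_\infty$-measurable $G \ge 0$.
Taking $G = (1+\cE) F$ gives
\begin{align*}
\sW \sbra{ F(X+h) ; \, X+h \in A_t , \, g<t }
= \sW \sbra{ F \cE ; \, X \in A_t , \, g<t } .
\end{align*}
By \eqref{eq: escape}, $\sW$-a.e.\ path satisfies $|X_s| > 3|h_s|$ for all large $s$.
Hence, as $t \to \infty$, the events on both sides increase
to sets with $\sW$-null complement,
and monotone convergence yields \eqref{eq: main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

If $f \in L^2(\d s) \cap L^1(\d s)$, then $h$ is bounded,
while $|X_s| \to \infty$ $\sW$-a.e.
So \eqref{eq: escape} holds, and Proposition \ref{prop: main} applies. \qed

\subsection{Proof of Theorem \ref{thm: ext}}

Again only \eqref{eq: escape} has to be checked.
This amounts to the easy half of the Dvoretzky--Erd\H{o}s test \cite{DE},
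whose standard proof we include.

Fix $u>0$ and write $|X_{u+t}| = Y_t$ under $\Pi^{(u)} \bullet R$.
For $j = 0,1,\ldots$, put $a_j = \int_0^{u+2^{j+1}} |f(s)| \d s$. Then
\begin{align*}
\sum_{j \ge 0} 2^{-j/2} a_j
= \int_0^\infty |f(s)| \sum_{j \ge 0 : \, 2^{j+1} \ge s-u} 2^{-j/2} \, \d s < \infty ,
\end{align*}
since the inner sum is at most $C_u/(1+\sqrt{s})$ for a constant $C_u$.
By \eqref{eq: Bes} and It\^o's formula, $(1/Y_t : t \ge 1)$
is a positive local martingale with integrable initial value,
hence a supermartingale.
For $\delta>0$, its maximal inequality gives
\begin{align*}
P \rbra{ \sup_{2^j \le t \le 2^{j+1}} \frac{|h_{u+t}|}{Y_t} > \delta }
\le \frac{a_j}{\delta} \, P \sbra{ \frac{1}{Y_{2^j}} }
\le \frac{2^{-j/2} a_j}{\delta} .
\end{align*}
By the Borel--Cantelli lemma, $h_{u+t}/Y_t \to 0$ almost surely.
Integrating over $u$ in \eqref{eq: def}, we obtain \eqref{eq: escape}. \qed

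\end{document}
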